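\documentclass[prl,onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\open}{\sphericalangle}
\newcommand{\xb}{\bar{\xi}}
\newcommand{\ub}{\bar{u}}

\begin{document}
\title{Interference fragmentation at large invariant mass: complete leading order and a sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the interference fragmentation function $H_1^{\open}$ for a large invariant mass of the hadron pair, including all contributions of order $\alpha_s$ and keeping both momentum fractions fixed.
The result contains a quark-antiquark channel that is missing from the existing calculation, and it corrects the quark-gluon term of that calculation.
Three-gluon correlators do not contribute.
We also derive an all-order sum rule that expresses the first moment of the Collins function through $H_1^{\open}$, and an inhomogeneous evolution equation for the first moment of $H_1^{\open}$.
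For semi-inclusive deep-inelastic scattering, we find a limit in which the dihadron spin asymmetry is fixed by functions already extracted from single-hadron data, and we obtain the perturbative tail of the spin-dependent energy correlator.
\end{abstract}
\maketitle

%
%
\noindent
{\it I. Introduction.}\,---\,Dihadron fragmentation functions (DiFFs) describe two hadrons observed in the jet of one parton.
They first appeared in the jet calculus~\cite{Konishi}.
At large pair mass $M_{hh}$, the unpolarized DiFF $D_1$ reduces to a convolution of two single-hadron fragmentation functions (FFs), and this tail generates the inhomogeneous term in its evolution~\cite{Konishi,deFlorian}.

A transversely polarized quark has a second DiFF, the chiral-odd function $H_1^{\open}$~\cite{Collins:1993kq,Jaffe,Bianconi}.
Together with the Collins function $H_1^{\perp}$~\cite{Collins:1992kk}, it is a main source of information on the transversity distribution $h_1$~\cite{Radici,Cocuzza,JAM3D}.
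It also governs the recently proposed spin-dependent near-side energy correlators~\cite{KMPZ}.
These require $H_1^{\open}$ as a function of both hadron momentum fractions, a dependence that had to be modeled in Ref.~\cite{KMPZ}.

Zhou and Metz~\cite{ZM} showed that $H_1^{\open}$ falls like $1/M_{hh}^3$, with a coefficient given by the twist-3 FFs that also describe the tail of the Collins function~\cite{YZ}.
They found it necessary to integrate over the relative momentum fraction of the two hadrons, and they left the role of three-gluon correlators open.
To our knowledge, theirs is still the only calculation of this tail.
The twist-3 FFs have since become better understood.
Their operator relations~\cite{KKMPS} and one-loop evolution~\cite{Kang,MZ} are known, and their factorization has been verified at one loop in single-hadron production~\cite{SS}.
In particular, Ma and Zhang~\cite{MZ} found that the Collins moment mixes with a quark-antiquark correlator.

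In this paper we obtain the complete ${\cal O}(\alpha_s)$ tail of $H_1^{\open}$ at fixed values of both momentum fractions, Eqs.~(\ref{e:main})--(\ref{e:Ag}).
The result adds a channel to that of Ref.~\cite{ZM}, corrects its quark-gluon term, and excludes three-gluon correlators.
We then sharpen the connection between $H_1^{\open}$ and $H_1^{\perp}$ to the sum rule~(\ref{e:sum}), and derive the chiral-odd counterpart~(\ref{e:evol}) of the inhomogeneous DiFF evolution.
These two equations allow a term-by-term comparison with Ref.~\cite{MZ}.
Finally, we apply the result to semi-inclusive deep-inelastic scattering (DIS).
As usual in leading-order twist-3 calculations, collinear factorization is assumed and the hard coefficients are computed.

\medskip
%
%
\noindent
{\it II. Kinematics and definition of fragmentation functions.}\,---\,Consider
\begin{equation}
q(k) \to h_1(P_1) + h_2(P_2) + X
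\end{equation}
for a light quark with large $k^+$ and $k_T=0$, and unpolarized hadrons of definite flavor.
We write transverse vectors as complex numbers, $a=a^1+ia^2$, with $a\times b={\rm Im}(a^*b)$, and we abbreviate $\bar x=1-x$.
Each particle has a momentum fraction $x=p^+/k^+$ and a transverse velocity $v=p_T/x$.
Velocity differences are invariant under transverse boosts.
For hadrons with fractions $z_1$ and $z_2$ we therefore use
\begin{equation}
\Delta=\frac{P_{1T}}{z_1}-\frac{P_{2T}}{z_2}\,,\qquad M_{hh}^2=z_1z_2|\Delta|^2\,,
\end{equation}
where hadron masses are neglected in the second relation.
The customary relative momentum is $R_T=z_1z_2\Delta/(z_1+z_2)$.

We use light-front quantization in the gauge $A^+=0$~\cite{LF}, with $D_\mu=\partial_\mu+igA_\mu$.
The quark, antiquark and gluon operators $b$, $d$, $a$ are normalized to $\delta(x-x')\delta^2(p_T-p_T')$, and the delta function of total momentum is dropped from matrix elements.
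The good quark field $\chi_\lambda$ contains $b_\lambda$ and $d^\dagger_{-\lambda}$ with the same phase.
The gluon polarization vectors are $(1,\pm i)/\sqrt2$.
The coupling appears as $\hat g=g/(2\pi)^{3/2}$, so that $\hat g^2=\alpha_s/2\pi^2$.

Let $|q_\lambda\rangle$ and $|g_\sigma\rangle$ be one-parton Fock states of given helicity with $x=1$ and $p_T=0$.
Let $N_h(y,P)$ count outgoing hadrons per $dy\,d^2P$, and let $N_{12}$ count ordered pairs per $dz_1dz_2d^2\Delta$.
The DiFFs are number densities~\cite{Pitonyak}:
\begin{equation}\label{e:def}
\langle q_\lambda|N_{12}|q_\lambda\rangle={\cal D}\,,\qquad
\langle q_-|N_{12}|q_+\rangle=i\,\frac{\Delta}{|\Delta|}\,{\cal H}\,,\qquad
\big(D_1,\,H_1^{\open}\big)=\frac{\pi}{z_1z_2}\,\big({\cal D},\,{\cal H}\big)\,.
\end{equation}
A quark with transverse spin $S$ then gives the density ${\cal D}+{\cal H}\,(\Delta\times S)/|\Delta|$.
The functions $D_1$ and $H_1^{\open}$ refer to the measure $dz_1dz_2dM_{hh}^2\,d\phi_R/2\pi$.
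Their integrals over $(z_1-z_2)/2$ are the functions of Ref.~\cite{ZM}.

For the twist-3 FFs we need two states with a pair of partons,
\begin{align}
|qg;u\rangle_j&=\frac{\hat g}{\sqrt{\ub}}\int d^2r\;T^a_{ij}\,b^\dagger_{+,i}(u,r)\,a^\dagger_{-,a}(\ub,-r)\,|0\rangle\,,
\nonumber\\
|q\bar q;u\rangle_a&=\hat g\int d^2r\;T^a_{ij}\,b^\dagger_{+,i}(u,r)\,d^\dagger_{+,j}(\ub,-r)\,|0\rangle\,.
\label{e:states}
\end{align}
With equal and unsummed colors in bra and ket, we define
\begin{align}
2i\hat H(y)&=\int d^2P\;\frac{P^*}{y}\,\langle q_-|N_h|q_+\rangle\,,
\nonumber\\
F(y,u)&={\rm Im}\int d^2P\;\langle q_-|N_h|qg;u\rangle\,,\qquad
G(y,u)={\rm Im}\int d^2P\;\langle g_+|N_h|q\bar q;u\rangle\,.
\label{e:tw3}
\end{align}
The unweighted diagonal elements give the ordinary FFs $D_1^{h/q}$ and $D_1^{h/g}$.

The functions~(\ref{e:tw3}) are light-cone-gauge forms of standard gauge-invariant correlators.
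To translate, one uses $F^{+i}=\partial^+A^i$ and
$\bar\psi\gamma^+\gamma_\mu X_T^\mu\psi=\chi_+^\dagger X^*\chi_--\chi_-^\dagger X\chi_+$, where $\bar\psi\gamma^+\psi=\chi^\dagger\chi$.
This gives
\begin{equation}\label{e:dict}
\hat H=M_hH_1^{\perp(1)}=\hat e_\partial\,,\qquad
\ub\,F(y,u)=-2M_h\,{\rm Im}\,\hat H_{FU}(y,y/u)={\rm Im}\,\hat E_F(y/u,y)\,.
\end{equation}
Here $H_1^{\perp(1)}$ is the Collins moment in the Trento convention~\cite{Trento}, $\hat H_{FU}$ is defined in Ref.~\cite{KKMPS}, and $\hat e_\partial$ and $\hat E_F$ in Ref.~\cite{MZ}.
The function $G$ corresponds to ${\rm Im}\,\hat E_G(y/\ub,y)$ of Ref.~\cite{MZ}, up to a sign discussed in Sec.~IV.

We take from the literature that the complex correlators vanish at $u=0$ and $u=1$~\cite{MM,MZ}, and that $\partial\hat H_{FU}/\partial u$ also vanishes at $u=1$~\cite{KKMPS}.
Accordingly, we treat $F/(u\ub)$ and $G/\ub$ as integrable, and the endpoint poles below need no prescription.

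\medskip
%
%
\noindent
{\it III. Interference fragmentation function at large invariant mass.}\,---\,For $M_{hh}\gg\Lambda_{QCD}$ at fixed $z_1$ and $z_2$, the hadrons belong to two subjets produced by a hard splitting.
Factorization means that each subjet hadronizes separately, with the same total momentum, color and flavor in bra and ket.
Let the subjets have fractions $\xi$ and $\xb$, and let $w$ be the velocity of the second minus that of the first.
Their invariant mass squared is $s=\xi\xb|w|^2$, and their phase space is $d\xi\,(\xi\xb)^2d^2w$.
The FFs are evaluated at $y_1=z_1/\xi$ and $y_2=z_2/\xb$, which brings a Jacobian $1/(\xi\xb)$.

We first list all terms that can occur in $\langle q_-|N_{12}|q_+\rangle$.
A hard amplitude with $n$ outgoing partons scales as $|w|^{1-n}$.
Terms of order $|\Delta|^{-3}$ thus contain either one power of intrinsic transverse momentum or one extra parton, in one of the subjets.
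The other subjet is of leading twist, and hence diagonal in helicity by $J_z$ conservation.
Hard vertices conserve the sum of quark and antiquark helicities, so the twist-3 subjet must change this sum by one unit.
With any extra parton placed in the ket, $J_z$ conservation leaves
\begin{equation}\label{e:list}
{\rm (a)}\ \langle q_-|N_h|q_+\rangle\,,\qquad
{\rm (b)}\ \langle q_-|N_h|q_+g_-\rangle\,,\qquad
{\rm (c)}\ \langle g_+|N_h|q_+\bar q_+\rangle\,.
\end{equation}
A three-gluon correlator $\langle g|N_h|gg\rangle$ cannot change the sum and does not contribute.

Terms with the extra parton in the bra follow from parity.
The reflection $\Delta\to\Delta^*$ maps $|q_\pm\rangle$ to $\pm|q_\mp\rangle$.
Combined with Hermitian conjugation, it turns a term $f(|\Delta|)\Delta$ into its mirror term $-f^*(|\Delta|)\Delta$.
The two add up to $2i\Delta\,{\rm Im}f$.

We need the following vertices of the light-front Hamiltonian $2k^+P^-$~\cite{LF}.
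With $v_{ij}=v_i-v_j$, $x_{ij}=x_i+x_j$, $t_i=T^{a_i}$, and the parent labeled $0$, the cubic vertices are
\begin{align}
q_+\to q_+(1)\,g_{\{+,-\}}(2):&\quad
\frac{\hat g\,t_2}{\sqrt{x_2}}\,\Big\{v_{21}^*\,,\ \frac{x_1}{x_0}v_{21}\Big\}\,,
\nonumber\\
g^c_+\to \big[g(2)\,g(3)\big]_{\{++,+-,-+\}}:&\quad
i\hat g f^{a_2a_3c}\sqrt{\frac{x_0}{x_2x_3}}\,\Big\{v_{32}^*\,,\ \frac{x_2^2}{x_0^2}v_{32}\,,\ \frac{x_3^2}{x_0^2}v_{32}\Big\}\,,
\nonumber\\
g^c_{\{+,-\}}\to\bar q_+(2)\,q_-(3):&\quad
\frac{\hat g\,T^c}{\sqrt{x_0}}\,\big\{v_{03}\,,\ v_{02}^*\big\}\,.
\label{e:cubic}
\end{align}
In the first two lines, reversing all helicities interchanges $v$ and $v^*$.
The instantaneous vertices are
\begin{align}
q_+\to q_+(1)\,g_-(2)\,g_+(3):&\quad
\frac{\hat g^2}{\sqrt{x_2x_3}}\Big(\frac{t_2t_3}{x_{12}}+\frac{x_3-x_2}{x_{23}^2}\,[t_2,t_3]\Big)\,,
\nonumber\\
q_+\to q_+(1)\,\bar q_+(2)\,q_-(3):&\quad
\frac{2\hat g^2}{x_{23}^2}\;T^c\otimes T^c\,.
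\label{e:inst}
\end{align}
There is no instantaneous emission of two gluons with equal helicities.
Pairs are created in the order $b_3^\dagger d_2^\dagger$.
An intermediate parton that decays into $i$ and $j$ gives the factor $x_{ij}/(x_ix_j|v_{ij}|^2)$, and the initial quark gives $1/s$.

From now on the twist-3 subjet is the first one, and the parton in the second subjet is labeled $3$, so that $x_3=\xb$.
The opposite assignment follows from $1\leftrightarrow2$ for the hadrons, under which $\Delta\to-\Delta$.
The two-parton amplitude is
\begin{equation}\label{e:two}
|q_\lambda\rangle\to\frac{\hat g\,t_3}{s\sqrt{\xb}}\sum_\sigma c^\lambda_\sigma\,|q_\lambda\rangle|g_\sigma\rangle\,,\qquad
(c^+_+,c^+_-)=(w^*,\xi w)\,,\qquad (c^-_+,c^-_-)=(\xi w^*,w)\,.
\end{equation}
Its square gives the known unpolarized tail~\cite{ZM},
\begin{equation}\label{e:D1}
D_1=\frac{\alpha_s}{2\pi M_{hh}^2}\int_{z_1}^{1-z_2}\frac{d\xi}{\xi\xb}\;C_F\frac{1+\xi^2}{\xb}\,D_1^{h_1/q}(y_1)\,D_1^{h_2/g}(y_2)+(1\leftrightarrow2)\,.
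\end{equation}
We write each contribution to $\langle q_-|N_{12}|q_+\rangle$ as $\hat g^2\int d\xi\,(\xi\xb)^{-1}X\,D_1^{h_2}(y_2)$ and compute $X$ for the three cases in~(\ref{e:list}).

In case (a), the helicity sum is $\sum_\sigma c^{-*}_\sigma c^+_\sigma=2\xi|w|^2$.
If $h_1$ has transverse momentum $P$ relative to its subjet, then $w=P/z_1-\Delta$, and no longitudinal fraction is shifted.
Expanding $1/|w|^2$ gives
\begin{equation}\label{e:Xa}
X_a=\frac{2C_F\xi}{\xb\,|\Delta|^2}\int d^2P\,\Big(1+\frac{P}{z_1\Delta}+\frac{P^*}{z_1\Delta^*}\Big)\langle q_-|N_{h_1}|q_+\rangle
=\frac{2i\Delta}{|\Delta|^4}\;\frac{2C_F}{\xb}\,\hat H(y_1)\,.
\end{equation}
Only the last term in the bracket survives, because the matrix element has the phase of $iP$.

In case (b), we set $x_1=\xi u$, $x_2=\xi\ub$, $v_1=v_2$ and $w=-\Delta$.
The graph in which a cubic vertex creates the pair $(1,2)$ belongs to the fragmentation of a single quark and is already contained in (a).
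It leaves no remainder, since the relative momentum $r$ of the pair enters its hard factor only through $s\to s+|r|^2/(\xi u\ub)$.
The other graphs sum to $\hat g^2{\cal M}_\sigma/(s\sqrt{x_2x_3})$, where $\sigma$ is the helicity of gluon~3 and
\begin{align}
{\cal M}_+&=-\frac{x_{13}}{x_1}\,t_3t_2+\frac{x_3^2+x_1x_2^2}{x_2x_{23}^2}\,[t_2,t_3]
+\frac{t_2t_3}{\xi}+\frac{x_3-x_2}{x_{23}^2}\,[t_2,t_3]\,,
\nonumber\\
{\cal M}_-&=\frac{w}{w^*}\Big(-t_3t_2+\frac{x_1}{x_2}\,[t_2,t_3]\Big)\,.
\label{e:M}
\end{align}
The first term in each line describes the emission of gluon~2 followed by gluon~3.
Its factors are $-x_3w$, then $x_{13}/(x_1x_3|w|^2)$, and then $w^*$ for $\sigma=+$ or $x_1w/x_{13}$ for $\sigma=-$.
The second term contains the three-gluon vertex.
There the first vertex and the denominator combine to $1/(x_2w)$ for an intermediate $g_+$ and to $x_1/(x_2w^*)$ for an intermediate $g_-$.
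These multiply $x_3^2w/x_{23}^2$ and $x_2^2w^*/x_{23}^2$ for $\sigma=+$, and $0$ and $w$ for $\sigma=-$.
The remaining terms are the instantaneous ones.
Since $x_1=1-x_{23}$, the two commutator coefficients in ${\cal M}_+$ add up to $1/x_2-1-\xi/x_{23}$.

Only the color-triplet part of the pair $(1,2)$ overlaps with a quark.
Contracting with $t_2$ from the left shows that this projection replaces $t_3t_2$ by $(1-\kappa)\,t_2t_3$, with $\kappa=N_c/2C_F$.
We also boost the subjet to unit momentum.
Each creation operator then gives a factor $\xi^{-1/2}$, while $dx_1=\xi\,du$.
Relative to one parton, a pair thus gains a factor $\sqrt\xi$, which turns $1/\sqrt{x_2}$ into the $1/\sqrt{\ub}$ of Eq.~(\ref{e:states}).
The net effect is to add $\int du\,a_\sigma|qg;u\rangle$ to $c^+_\sigma|q_+\rangle$ in Eq.~(\ref{e:two}), with
\begin{equation}
a_+=\frac1\xi-(1-\kappa)\frac{x_{13}}{x_1}+\kappa\Big(\frac1{x_2}-1-\frac{\xi}{x_{23}}\Big)\,,\qquad
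a_-=\frac{w}{w^*}\Big(\frac{\kappa}{\ub}-1\Big)\,.
\end{equation}
The interference with the two-parton amplitude is $C_F(\xi w\,a_++w^*a_-)=\Delta\,K(\xi,u)$, where
\begin{equation}\label{e:K}
K(\xi,u)=C_F\,\xi-\frac{\xb}{2N_c\,u}-\frac{N_c}{\ub}+\frac{N_c}{2}\frac{\xi^2}{1-\xi u}
=C_F\frac{1-\xi\ub}{u}-\frac{N_c}{2\ub}\Big[1+\frac{\xb}{u(1-\xi u)}\Big]\,.
\end{equation}
Including the mirror term,
\begin{equation}\label{e:Xb}
X_b=\frac{2i\Delta}{|\Delta|^4}\;\frac{1}{\xb}\int_0^1du\,K(\xi,u)\,F(y_1,u)\,.
\end{equation}

In case (c), the kinematics is the same, but parton~3 is a quark.
The ket contains $q_+\to q_+(1)\,\bar q_+(2)\,q_-(3)$, and helicity conservation forces the initial quark line to end on parton~1.
The two intermediate gluon helicities and the instantaneous vertex give
\begin{equation}\label{e:qqq}
\frac{\hat g^2}{s}\Big(-\frac{1}{x_{23}^2}+\frac{x_1x_3}{x_2x_{23}^2}+\frac{2}{x_{23}^2}\Big)
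=\frac{\hat g^2}{s}\,\frac{\xi}{x_2x_{23}}\,.
\end{equation}
This multiplies $T^c_{i_3i_2}T^c_{i_1j}\,b_3^\dagger d_2^\dagger b_1^\dagger$.
The part of the color factor in which $(1,2)$ form an octet is $-T^a_{i_1i_2}T^a_{i_3j}/N_c$.
Bringing $d_2^\dagger b_1^\dagger$ into the order of Eq.~(\ref{e:states}) gives a second minus sign.
With the boost factor $\sqrt\xi$, the two interfering amplitudes are
\begin{equation}
|q_+\rangle\to\frac{\hat g\,T^a}{s\sqrt\xi}\int_0^1\frac{\xi\,du}{N_c\,\ub\,(1-\xi u)}\,|q\bar q;u\rangle_a|q_-\rangle\,,\qquad
|q_-\rangle\to\frac{\hat g\,T^a}{s\sqrt\xi}\;\xb\,\Delta^*\,|g_+\rangle_a|q_-\rangle\,.
\end{equation}
Their product and its mirror term give
\begin{equation}\label{e:Xc}
X_c=\frac{2i\Delta}{|\Delta|^4}\;\frac{C_F}{N_c}\,\xb\int_0^1du\,\frac{G(y_1,u)}{\ub\,(1-\xi u)}\,.
\end{equation}
Parton~3 has the same flavor in bra and ket, so the pair in $G$ has the flavor of the initial quark.

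Inserting Eqs.~(\ref{e:Xa}), (\ref{e:Xb}) and~(\ref{e:Xc}) into Eq.~(\ref{e:def}), we arrive at our main result:
\begin{equation}\label{e:main}
H_1^{\open}(z_1,z_2,M_{hh}^2)=\frac{\alpha_s}{\pi}\,\frac{\sqrt{z_1z_2}}{M_{hh}^3}\;{\cal A}(z_1,z_2)\,,
\qquad\mbox{or}\qquad
{\cal H}=\frac{\alpha_s}{\pi^2}\,\frac{{\cal A}}{|\Delta|^3}\,,
\end{equation}
where
\begin{align}
{\cal A}&=\int_{z_1}^{1-z_2}\frac{d\xi}{\xi\xb}\,\Big[A_q^{h_1}\Big(\xi,\frac{z_1}{\xi}\Big)D_1^{h_2/g}\Big(\frac{z_2}{\xb}\Big)
+A_g^{h_1}\Big(\xi,\frac{z_1}{\xi}\Big)D_1^{h_2/q}\Big(\frac{z_2}{\xb}\Big)\Big]-(1\leftrightarrow2)\,,
\label{e:A}\\
A_q^h(\xi,y)&=\frac1\xb\Big[2C_F\hat H(y)+\int_0^1du\,K(\xi,u)\,F(y,u)\Big]\,,
\label{e:Aq}\\
A_g^h(\xi,y)&=\frac{C_F}{N_c}\,\xb\int_0^1du\,\frac{G(y,u)}{\ub\,(1-\xi u)}\,.
\label{e:Ag}
\end{align}
Corrections are of higher order in $\alpha_s$ or in $\Lambda_{QCD}/M_{hh}$.
No integration over $z_1-z_2$ is needed.
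The result therefore also covers identical hadrons, for which the integrated function vanishes by antisymmetry.

We confirm the power $1/M_{hh}^3$ of Ref.~\cite{ZM}.
We also confirm the quark-gluon kernel used there and first obtained in Ref.~\cite{YZ}, which equals $-2\xi uK$ in our variables.
However, we disagree with Eqs.~(12) and~(13) of Ref.~\cite{ZM}.
They lack the channel $A_g$.
Moreover, apart from the normalization of the correlator, our quark-gluon integrand is $z_2/\xb^2$ times theirs.
This difference survives the integration over $z_1-z_2$, because $z_1+z_2$ fixes $\xi$ for given $y_1\neq y_2$.

A kinematic argument decides between the two integrands.
Hadron~2 comes from leading-twist fragmentation and has the velocity of its parent.
At fixed $\Delta$ and $\xi$, the fraction $z_2$ can therefore enter only through $D_1^{h_2}(z_2/\xb)$.
Equation~(\ref{e:A}) has this property, whereas the integrand of Ref.~\cite{ZM}, rewritten at fixed $\Delta$, has an additional factor $1/z_2$.

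\medskip
%
%
\noindent
{\it IV. Sum rule and evolution of the first moment.}\,---\,We now relate $H_1^{\open}$ to the Collins function without expanding in $\alpha_s$.
We assume that the hadrons carry all of the plus and transverse momentum of the quark.
The same assumption underlies the usual momentum sum rule and the Sch\"afer-Teryaev sum rule~\cite{ST}; its status is discussed in Ref.~\cite{CR}.
That momentum balance links the single-hadron and dihadron asymmetries is familiar from string models and from data~\cite{Artru}, and unpolarized DiFFs obey sum rules of their own~\cite{Konishi,deFlorian,Pitonyak}.
The weight $z_2\Delta$ makes the link exact.

Select one hadron in a final state and sum over all the others.
Their fractions add up to $1-z_1$ and their transverse momenta to $-z_1v_1$, so
\begin{equation}
\sum_{j\ne1}z_j\,(v_1-v_j)=(1-z_1)\,v_1+z_1v_1=v_1\,.
\end{equation}
In operator form, $\sum_{h_2}\int dz_2\,d^2\Delta\;z_2\Delta^*N_{12}=\int d^2P\,(P^*/z_1)N_{h_1}$.
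Taking the matrix element between $\langle q_-|$ and $|q_+\rangle$ yields
\begin{equation}\label{e:sum}
\sum_{h_2}\int_0^{1-z_1}dz_2\,z_2\,W(z_1,z_2)=M_{h_1}H_1^{\perp(1)}(z_1)\,,\qquad
W\equiv\frac12\int d^2\Delta\,|\Delta|\,{\cal H}=\int dM_{hh}^2\,\frac{M_{hh}\,H_1^{\open}}{2\sqrt{z_1z_2}}\,.
\end{equation}
This holds to all orders when both sides are defined with a common ultraviolet regulator that respects momentum conservation.
In particular, a nonzero Collins moment requires a nonzero $H_1^{\open}$.
The same assumption gives
\begin{equation}\label{e:zero}
\sum_h\int_0^1dy\,y\,\hat H(y)=\sum_h\int_0^1dy\,y\,F(y,u)=\sum_h\int_0^1dy\,y\,G(y,u)=0\,.
\end{equation}
The first relation is the Sch\"afer-Teryaev sum rule.
The other two hold because $\sum_h\int dy\,d^2P\,y\,N_h$ acts as the identity, and Fock states with different parton numbers are orthogonal.

By Eq.~(\ref{e:main}), the integral defining $W$ diverges logarithmically.
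To find its leading-order evolution, we cut it off at $|\Delta|=\mu$.
At fixed $R_T$, the DiFF evolves homogeneously with the transversity kernel $\delta P(\xi)=C_F[2\xi/(1-\xi)_++\frac32\delta(1-\xi)]$~\cite{CRB,Pitonyak}.
In our variables the Jacobians of $dz_1dz_2$ and $d^2\Delta$ cancel, and this equation reads
\begin{equation}\label{e:hom}
\frac{d\,{\cal H}(z_1,z_2,|\Delta|)}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\int_{z_1+z_2}^1d\xi\;\delta P(\xi)\,{\cal H}\Big(\frac{z_1}{\xi},\frac{z_2}{\xi},\xi|\Delta|\Big)\,.
\end{equation}
We take its first moment and add the derivative with respect to the cutoff, which is given by Eq.~(\ref{e:main}).
Rescaling the cutoff by $\xi$ matters only at the next order.
Hence
\begin{equation}\label{e:evol}
\frac{dW(z_1,z_2)}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\Big[\int_{z_1+z_2}^1\frac{d\xi}{\xi^3}\,\delta P(\xi)\,W\Big(\frac{z_1}{\xi},\frac{z_2}{\xi}\Big)+{\cal A}(z_1,z_2)\Big]\,.
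\end{equation}

Equations~(\ref{e:sum}) and~(\ref{e:evol}) provide a check of Sec.~III.
Apply $\sum_{h_2}\int dz_2\,z_2$ to Eq.~(\ref{e:evol}).
The homogeneous term becomes $\int(d\xi/\xi)\,\delta P\,\hat H$.
In ${\cal A}$, the exchanged term vanishes by Eq.~(\ref{e:zero}), and the momentum sum rule for $D_1^{h_2}$ turns the direct term into $\int(d\xi/\xi)\,\xb\,(A_q+A_g)$.
With $y=z/\xi$, we obtain
\begin{align}
\frac{d\hat H(z)}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\int_z^1\frac{d\xi}{\xi}\,\bigg\{&C_F\Big[\frac{2}{(1-\xi)_+}+\frac32\,\delta(1-\xi)\Big]\hat H(y)
\nonumber\\
&+\int_0^1du\,\Big[K(\xi,u)\,F(y,u)+\frac{C_F}{N_c}\,\frac{\xb^{\,2}\,G(y,u)}{\ub\,(1-\xi u)}\Big]\bigg\}\,.
\label{e:check}
\end{align}
The evolution of $\hat e_\partial$ was computed directly from one-loop graphs in Eq.~(14) of Ref.~\cite{MZ}.
To compare, set $\xi_2=\xi$ there, with $\xi_1=\xi u$ for $\hat E_F$ and $\xi_1=\xi\ub$ for $\hat E_G$.
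By Eq.~(\ref{e:dict}) and the second form of $K$, the $\hat H$ and $F$ terms agree exactly.

The $G$ term agrees in magnitude, color factor and dependence on $\xi$ and $u$.
Its sign agrees if ${\rm Im}\,\hat E_G=-G$.
This corresponds to ordering the two anticommuting fields in $\hat E_G$ as $\psi\bar\psi$, whereas the definition printed in Ref.~\cite{MZ} has $\bar\psi\psi$.
We therefore do not count the overall sign of $A_g$ as confirmed by the comparison.
It rests on the definition~(\ref{e:states}) and the steps following Eq.~(\ref{e:qqq}).

\medskip
%
%
\noindent
{\it V. Single spin asymmetries in semi-inclusive DIS.}\,---\,For $ep^{\uparrow}\to e\,h_1h_2X$ with $|\Delta|\ll Q$, the leading-order $\sin(\phi_R+\phi_S)$ asymmetry, with the depolarization factor removed, is~\cite{ZM}
\begin{equation}
A_{UT}=\frac{\sum_qe_q^2\,h_1^q(x_B)\,H_1^{\open q}}{\sum_qe_q^2\,f_1^q(x_B)\,D_1^q}\,.
\end{equation}
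In general it involves the unknown $u$ dependence of $F$ and $G$.
This dependence drops out when the second hadron is slow.

The equation-of-motion and Lorentz-invariance relations of Ref.~\cite{KKMPS}, rewritten with Eq.~(\ref{e:dict}), are
\begin{equation}\label{e:LIR}
\int_0^1du\,F(y,u)=-B(y)\,,\qquad
\int_0^1\frac{du}{\ub}\,F(y,u)=B(y)-\frac{d}{dy}\big[y\hat H(y)\big]\,.
\end{equation}
Here $B=M_h\tilde H/y$, where $\tilde H=H+2yH_1^{\perp(1)}$ and $H$ is the two-parton twist-3 FF.
Since $K(1,u)=C_F-N_c/2\ub$, and since $K$ is bounded by a constant times $1/(u\ub)$,
\begin{equation}
\lim_{\xi\to1}\xb\,A_q(\xi,y)=C_F\,\Sigma(y)\,,\qquad
\Sigma=2\hat H-B+\frac{N_c}{2C_F}\Big[\frac{d}{dy}\big(y\hat H\big)-B\Big]\,.
\end{equation}

Now let $z_2\to0$ at fixed $z_1$, keeping $\Lambda_{QCD}/z_2\ll|\Delta|\ll Q$.
Suppose that the FFs of $h_2$ are integrable at $y=0$, which for $D_1^{h_2}$ means finite multiplicity.
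In the terms containing $D_1^{h_2/g}$ we substitute $d\xi/\xb^2=dy_2/z_2$.
Then $\xi=1-z_2/y_2$ tends to $1$ for each $y_2$.
In all other terms, the integrand over $y_2$ has an additional factor of at least $z_2/y_2$, so they are subleading by dominated convergence.
With $n=\int_0^1dy\,D_1^{h_2/g}(y)$, we find $z_2{\cal A}\to nC_F\Sigma(z_1)$, while $z_2$ times the integral in Eq.~(\ref{e:D1}) tends to $2nC_FD_1^{h_1/q}(z_1)$.
The multiplicity cancels in the ratio, and
\begin{equation}\label{e:soft}
A_{UT}\simeq\frac{\sqrt{z_1z_2}}{M_{hh}}\;
\frac{\sum_qe_q^2\,h_1^q(x_B)\,\Sigma^{h_1/q}(z_1)}{\sum_qe_q^2\,f_1^q(x_B)\,D_1^{h_1/q}(z_1)}\,.
\end{equation}
In this limit the asymmetry is independent of the species of the slow hadron.
Its spin-dependent inputs $h_1$, $H_1^{\perp(1)}$ and $\tilde H$ have all been extracted without DiFFs~\cite{JAM3D}, so the leading-order prediction~(\ref{e:soft}) contains no new parameter.

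The spin-dependent energy correlator of Ref.~\cite{KMPZ} is governed, up to normalization and sign conventions, by ${\cal J}(|\Delta|)=\int dz_1dz_2\,z_1z_2\,{\cal H}$.
The variable $Z$ used there equals $|\Delta|^2$.
We write $\langle f\rangle=\int_0^1dy\,y\,f(y)$ and use $dz_1dz_2=\xi\xb\,dy_1dy_2$ in Eq.~(\ref{e:A}):
\begin{equation}
J\equiv\int dz_1dz_2\,z_1z_2\,{\cal A}
=\int_0^1d\xi\,\xi\xb\,\Big[\langle A_q^{h_1}\rangle\langle D_1^{h_2/g}\rangle+\langle A_g^{h_1}\rangle\langle D_1^{h_2/q}\rangle\Big]-(1\leftrightarrow2)\,.
\end{equation}
The weight removes the pole of $A_q$ at $\xi=1$.

By Eq.~(\ref{e:hom}), $d{\cal J}/d\ln\mu^2=(\alpha_s/2\pi)\int_0^1d\xi\,\xi^4\,\delta P(\xi)\,{\cal J}(\xi|\Delta|)$.
For a $|\Delta|^{-3}$ tail, the relevant moment is $\int_0^1d\xi\,\xi\,\delta P=-3C_F/2$.
An analogous shift of the moment by one unit is known for power corrections to unpolarized energy correlators~\cite{Chen}.
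Evolving from $\mu=|\Delta|$ to $Q$ at leading-logarithmic accuracy gives
\begin{equation}\label{e:EEC}
{\cal J}(|\Delta|;Q)=\frac{\alpha_s(|\Delta|)\,J(\mu=|\Delta|)}{\pi^2\,|\Delta|^3}
\left[\frac{\alpha_s(Q)}{\alpha_s(|\Delta|)}\right]^{3C_F/\beta_0},
\end{equation}
with $\beta_0=11N_c/3-2n_f/3$.
A parametrization that falls exponentially in $Z$, such as the one suggested in Ref.~\cite{KMPZ}, should thus be matched to a $Z^{-3/2}$ tail in the perturbative region.

\medskip
%
%
\noindent
{\it VI. Conclusions.}\,---\,We have determined the large-mass behavior of $H_1^{\open}$ completely at order $\alpha_s$, as a function of both momentum fractions.
Three twist-3 FFs enter: the Collins moment, a quark-gluon correlator and a quark-antiquark correlator.
The coefficient of the tail is also the inhomogeneous term in the evolution of the first moment of $H_1^{\open}$, and a momentum sum of that moment equals the Collins moment.
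For a slow second hadron, the spin asymmetry in semi-inclusive DIS reduces to functions that have already been extracted.
A measurement of this limit would directly test the consistency of the single-hadron and dihadron approaches to transversity.
The ${\cal O}(\alpha_s^2)$ coefficients and an all-order proof of the twist-3 factorization remain open.

\begin{thebibliography}{99}
\bibitem{Konishi} K.~Konishi, A.~Ukawa and G.~Veneziano, Phys.\ Lett.\ B {\bf 78}, 243 (1978); Nucl.\ Phys.\ B {\bf 157}, 45 (1979).
\bibitem{deFlorian} D.~de Florian and L.~Vanni, Phys.\ Lett.\ B {\bf 578}, 139 (2004).
\bibitem{Collins:1993kq} J.~C.~Collins, S.~F.~Heppelmann and G.~A.~Ladinsky, Nucl.\ Phys.\ B {\bf 420}, 565 (1994).
\bibitem{Jaffe} R.~L.~Jaffe, X.~Jin and J.~Tang, Phys.\ Rev.\ Lett.\ {\bf 80}, 1166 (1998).
\bibitem{Bianconi} A.~Bianconi, S.~Boffi, R.~Jakob and M.~Radici, Phys.\ Rev.\ D {\bf 62}, 034008 (2000).
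\bibitem{Collins:1992kk} J.~C.~Collins, Nucl.\ Phys.\ B {\bf 396}, 161 (1993).
\bibitem{Radici} M.~Radici and A.~Bacchetta, Phys.\ Rev.\ Lett.\ {\bf 120}, 192001 (2018).
\bibitem{Cocuzza} C.~Cocuzza {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 132}, 091901 (2024).
\bibitem{JAM3D} L.~Gamberg {\it et al.}, Phys.\ Rev.\ D {\bf 106}, 034014 (2022).
\bibitem{KMPZ} Z.-B.~Kang, A.~Metz, D.~Pitonyak and C.~Zhang, arXiv:2604.28131; see also arXiv:2607.02441.
\bibitem{ZM} J.~Zhou and A.~Metz, Phys.\ Rev.\ Lett.\ {\bf 106}, 172001 (2011). Our comparison refers to the version arXiv:1101.3273.
\bibitem{YZ} F.~Yuan and J.~Zhou, Phys.\ Rev.\ Lett.\ {\bf 103}, 052001 (2009).
\bibitem{KKMPS} K.~Kanazawa, Y.~Koike, A.~Metz, D.~Pitonyak and M.~Schlegel, Phys.\ Rev.\ D {\bf 93}, 054024 (2016), arXiv:1512.07233.
\bibitem{Kang} Z.-B.~Kang, Phys.\ Rev.\ D {\bf 83}, 036006 (2011).
\bibitem{MZ} J.~P.~Ma and G.~P.~Zhang, Phys.\ Lett.\ B {\bf 772}, 559 (2017). Our comparison refers to the version arXiv:1701.04141.
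\bibitem{SS} D.~Scantamburlo and M.~Schlegel, arXiv:2603.10628.
\bibitem{LF} J.~B.~Kogut and D.~E.~Soper, Phys.\ Rev.\ D {\bf 1}, 2901 (1970); G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).
\bibitem{Pitonyak} D.~Pitonyak, C.~Cocuzza, A.~Metz, A.~Prokudin and N.~Sato, Phys.\ Rev.\ Lett.\ {\bf 132}, 011902 (2024).
\bibitem{Trento} A.~Bacchetta, U.~D'Alesio, M.~Diehl and C.~A.~Miller, Phys.\ Rev.\ D {\bf 70}, 117504 (2004).
\bibitem{MM} S.~Meissner and A.~Metz, Phys.\ Rev.\ Lett.\ {\bf 102}, 172003 (2009).
\bibitem{ST} A.~Sch\"afer and O.~V.~Teryaev, Phys.\ Rev.\ D {\bf 61}, 077903 (2000); S.~Meissner, A.~Metz and D.~Pitonyak, Phys.\ Lett.\ B {\bf 690}, 296 (2010).
\bibitem{CR} J.~Collins and T.~C.~Rogers, Phys.\ Rev.\ D {\bf 109}, 016006 (2024).
\bibitem{Artru} X.~Artru, arXiv:hep-ph/0207309; C.~Adolph {\it et al.} [COMPASS Collaboration], Phys.\ Lett.\ B {\bf 753}, 406 (2016).
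\bibitem{CRB} F.~A.~Ceccopieri, M.~Radici and A.~Bacchetta, Phys.\ Lett.\ B {\bf 650}, 81 (2007).
\bibitem{Chen} H.~Chen, P.~F.~Monni, Z.~Xu and H.~X.~Zhu, Phys.\ Rev.\ Lett.\ {\bf 133}, 231901 (2024); K.~Lee, A.~Pathak, I.~W.~Stewart and Z.~Sun, Phys.\ Rev.\ Lett.\ {\bf 133}, 231902 (2024).
\end{thebibliography}

\end{document}
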